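\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[The Bochnak--Kucharz conjecture up to odd degree]{Maps from spheres to homogeneous spaces and the Bochnak--Kucharz conjecture up to odd degree}
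\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochnak and Kucharz conjectured that every smooth map from the unit sphere to a homogeneous space of a linear real algebraic group is a limit of regular maps. We prove this, in every dimension and for every homogeneous space, after pulling back along a regular diffeomorphism, that is, up to an extension of odd degree of the function field of the sphere. We also show that the corresponding statement for arbitrary source manifolds is false.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the approximation of smooth maps by regular maps when the target $Y$ is a homogeneous space of a linear real algebraic group. Bochnak and Kucharz proved that such an approximation exists as soon as the map is homotopic to a regular one. They conjectured that it always exists when the source is the unit sphere $S^n$ \cite[Theorem~1.1 and the first conjecture]{BK}. The conjecture holds for $n=1$ by work of Benoist and Wittenberg \cite{BW}. The other cases established in \cite{BK} concern particular targets: Grassmannians and, for suitable $n$, spheres, Stiefel manifolds and classical groups.

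We prove the conjecture for all $n$ and all $Y$ up to odd degree. For every smooth map $f:S^n\to Y$ we obtain a nonsingular real algebraic variety $V$ and a regular diffeomorphism $\pi:V\to S^n$ such that $f\circ\pi$ is a limit of regular maps (Theorem~\ref{thm:main}). The extension $\R(V)/\R(S^n)$ then has odd degree. If $n$ is odd or $\pi_n(Y)$ is finite, a single $V$ serves for all $f$. The conjecture itself asks for degree one, and we do not prove this.

When all mod~$2$ homology classes of $Y$ are algebraic, as for the particular targets just listed, our statement follows from the relative Nash--Tognoli theorem, and for any source. This reasoning is not available in general. In Section~\ref{sec:non} we use Springer's theorem on odd degree extensions to construct compact homogeneous spaces, one of them simply connected, that carry nonalgebraic classes. Some maps into these spaces cannot be approximated on any algebraic model of their source. Nonalgebraic classes on other manifolds are well known, cf.\ \cite{BD}.

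The point is therefore to show that \emph{spherical} classes of a compact homogeneous space $K/H$ are always algebraic. In Section~\ref{sec:main} we lift them to a quotient of $K$ by a subgroup of order at most $2$. The topology of such quotients is described in Section~\ref{sec:height}. In Section~\ref{sec:cycles} we show that their homology is algebraic, by means of Pfister's theory of sums of squares and the invariants of Rost and Semenov. The comparison between sums of squares and equivariant maps to spheres that underlies this section goes back to the study of levels, see \cite{DL}.

\section{Preliminaries}

Homology and cohomology have coefficients in $\F_2$ throughout.

\subsection{Algebraic Homology Classes}\label{sec:alg}
We use the language of real algebraic varieties and regular maps from \cite{BCR}.

Let $X$ be a compact nonsingular real algebraic variety. A homology class of $X$ is \emph{algebraic} if it is a sum of fundamental classes of algebraic subsets. A cohomology class is \emph{algebraic} if its Poincar\'e dual is. Algebraic classes are preserved by cup, cap and cross products, by Steenrod squares, and by push-forward and pull-back along regular maps, cf.\ \cite{BH}, \cite[Section~11.3]{BCR}, \cite{AK85}.

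Let $g:X\to X'$ be a regular map between irreducible compact nonsingular varieties of equal dimension. Nonreal points in a general real fibre occur in conjugate pairs. Hence
\begin{equation}\label{eq:deg}
g_*[X]=[\R(X):\R(X')]\cdot[X']
\end{equation}
if $g$ is dominant, and $g_*[X]=0$ otherwise. In particular, if $g$ is birational, the Gysin map $g_!$ satisfies $g_!g^*=\mathrm{id}$. By Hironaka's theorem, a rational map from $X$ to a compact variety becomes regular after composition with a birational regular map from a compact nonsingular variety.

Approximation always refers to the $\mathcal{C}^\infty$ topology. We need two approximation theorems.

\begin{theorem}\label{thm:NT}
Let $Z$ be a compact nonsingular real algebraic variety and let $f:S^n\to Z$ be a smooth map such that $f_*[S^n]$ is algebraic. Then $f$ can be approximated by maps $g\circ e$, where $e:S^n\to V$ is a diffeomorphism onto a nonsingular real algebraic variety and $g:V\to Z$ is regular.
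\end{theorem}

\begin{proof}
By \cite{IS}, the unoriented bordism class of a map $f:M\to Z$ is algebraic if $f_*(v\cap[M])$ is algebraic for every monomial $v$ in the Stiefel--Whitney classes of $M$. For a sphere only $v=1$ contributes. The conclusion is then the relative Nash--Tognoli theorem \cite[Theorem~2.8.4]{AK92}.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.1]{BK}}]\label{thm:BK}
A smooth map from a nonsingular real algebraic variety to a homogeneous space of a linear real algebraic group can be approximated by regular maps if and only if it is homotopic to a regular map.
\end{theorem}

\subsection{Compact Groups}\label{sec:groups}
Our source for the topology of Lie groups is \cite{MT}.

A compact Lie group $K$ is canonically the group of real points of a linear algebraic group, again denoted by $K$, and its continuous representations are polynomial. If $H$ is a closed subgroup, then $K/H$ is a compact nonsingular real algebraic variety. Every right $H$-invariant regular map on $K$ induces a regular map on $K/H$. An \emph{involution} of $K$ is an element of order $2$.

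A homology class is \emph{spherical} if it is the image of the fundamental class of a sphere of positive dimension. A spherical class is primitive, i.e.\ it annihilates products of cohomology classes of positive degree. It also annihilates the image of $\Sq^i$ for $i>0$. We will use the following facts.

\begin{enumerate}[(a)]
\item The ring $H^*(\SU(r))$ is generated by the suspensions of the Chern classes, and $H^*(\Sp(r))$ is a quotient of $H^*(\SU(2r))$. The class $c_k$ of a bundle on $S^{2k}$ is divisible by $(k-1)!$ \cite{Bott}. Thus nonzero spherical classes of $\SU(r)$ and $\Sp(r)$ have degree $3$.

\item The ring $H^*(\SO(r))$ is generated by the suspensions of $w_2,\dots,w_r$. The class $w_n$ of a bundle on $S^n$ is zero unless $n\in\{1,2,4,8\}$ \cite{Mi}. The order of nilpotency of the generator of $H^1(\SO(r))$ is the least power of $2$ that is at least $r$ \cite[Theorem~3D.2]{Ha}.

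\item Let $K$ be simply connected of exceptional type. As an algebra over the Steenrod algebra, $H^*(K)$ is generated by the nonzero class $x_3\in H^3(K)$ if $K=G_2$. In the other four cases it is generated by $x_3$ and one class of degree $15$, cf.\ \cite{Th}, \cite[Chapter~VII]{MT}.

\item The simply connected groups $G_2,F_4,E_6,E_7,E_8$ have $1,2,2,3,2$ conjugacy classes of involutions, respectively. The centralizers in $E_8$ have types $A_1E_7$ and $D_8$, and the second class gives the Cartan involution of the split form, cf.\ \cite[Chapter~X]{He}. The central involution of $E_7$ is the product of the central involutions of three commuting root subgroups $\SU(2)$.
\end{enumerate}

\subsection{Quadratic Forms and Torsors}\label{sec:qf}
For quadratic and hermitian forms we rely on \cite{Lam} and \cite{Sch}.

If $m$ is a power of $2$, then $m\x\qf{1}$ is a Pfister form. Hence the nonzero sums of $m$ squares in a field $F$ form a group, and $m\x\qf{\lambda}\simeq m\x\qf{1}$ for each of them. An isotropic Pfister form is hyperbolic. We use the \emph{subform theorem} in the following form: if an anisotropic Pfister form $\rho$ becomes hyperbolic over $F(\varphi)$, where $\dim\varphi\geq3$ and $\varphi$ represents $1$, then $\varphi$ is a subform of $\rho$.

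\begin{lemma}\label{lem:two}
Let $F$ be formally real, let $m$ be a power of $2$ and let $m/2<r\leq m$. Up to a square, every nonzero sum $\lambda$ of $m$ squares in $F$ is a product of two sums of $r$ squares.
\end{lemma}

\begin{proof}
The anisotropic form $m\x\qf{1}$ has subspaces isometric to $r\x\qf{1}$ and to $r\x\qf{\lambda}$. They have a nonzero vector in common, since $2r>m$.
\end{proof}

Let $z$ be an involution of a compact connected group $K$, let $F\supseteq\R$ be a field and let $\lambda\in F^\x$. We write $[\lambda,z]$ for the image of $(\lambda)$ under the map $H^1(F,\mu_2)\to H^1(F,K)$ defined by $z$. It is trivial if and only if
\begin{equation}\label{eq:triv}
\bar g=gz\quad\text{for some } g\in K(F[\sqrt{\lambda}]),
\end{equation}
where the bar changes the sign of $\sqrt\lambda$. If $z$ is central, the square classes $\lambda$ with this property form a group, namely the image of a connecting homomorphism.

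We abbreviate $K/\qf{z}$ to $K/z$ and choose $\lambda_z\in\R(K/z)$ such that $\R(K)=\R(K/z)(\sqrt{\lambda_z})$. The generic point of $K$ satisfies \eqref{eq:triv}, so $[\lambda_z,z]$ is trivial.

For the Rost invariant we refer to \cite{GMS}. It vanishes for the split and for the compact real form of $E_8$, to which the following result therefore applies.

\begin{theorem}[Semenov \cite{Se}]\label{thm:Sem}
Let $G$ be a group of type $E_8$ with trivial Rost invariant over a field $F$ of characteristic $0$. There is a class $u(G)\in H^5(F,\Z/2)$ such that, for every extension $E/F$, we have $u(G)_E=0$ if and only if $G$ splits over an extension of $E$ of odd degree.
\end{theorem}

\section{The Height of an Involution}\label{sec:height}

Let $z$ be an involution of a compact connected group $K$. Let $p:K\to K/z$ be the projection and let $w\in H^1(K/z)$ be the class of this double cover. We denote the transfers by $p_!$ in cohomology and by $\tau$ in homology. The Gysin sequence reads
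\[
\cdots\to H_j(K)\xrightarrow{p_*}H_j(K/z)\xrightarrow{\cap w}H_{j-1}(K/z)\xrightarrow{\tau}H_{j-1}(K)\xrightarrow{p_*}\cdots.
\]
Left translation makes $H_*(K/z)$ a module over the Pontryagin ring $H_*(K)$.

\begin{definition}
The \emph{height} $\hgt(K,z)$ is the least integer $m$ with $w^m=0$.
\end{definition}

The next lemma is modelled on Borel's computation of the cohomology of the spin groups \cite{Bo}.

\begin{lemma}\label{lem:height}
Let $m=\hgt(K,z)$ and let $\sigma\in H_{m-1}(K/z)$ satisfy $\langle w^{m-1},\sigma\rangle=1$.
\begin{enumerate}[$(i)$]
\item The classes $\sigma\cap w^j$, $0\leq j<m$, generate the $H_*(K)$-module $H_*(K/z)$.
\item There exists $x\in H^{m-1}(K)$ with $p_!x=w^{m-1}$. For every such $x$ we have $x\notin\operatorname{im}p^*$ and $H^*(K)=\operatorname{im}p^*+x\cdot\operatorname{im}p^*$.
\item The kernel of $p_*$ is zero in degrees below $m-1$. Its only nonzero primitive element is $b(K,z):=\tau(\sigma)$.
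\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The action $K\x K/z\to K/z$ pulls $w$ back to $1\ox w$, so that $\cap\,w$ is $H_*(K)$-linear. Let $c\neq0$ be a homology class and let $j$ be maximal with $c\cap w^j\neq0$. By the Gysin sequence there is $a\in H_*(K)$ with
\[
c\cap w^j=p_*a=a\cdot(\sigma\cap w^{m-1}).
\]
Then $c-a\cdot(\sigma\cap w^{m-1-j})$ is killed by $w^j$, and we conclude by induction on $j$.

$(ii)$ We have just seen that the kernel of $\cap\,w$ lies in the image of $\cap\,w^{m-1}$. All Jordan blocks of $\cap\,w$ therefore have size $m$, and the same holds for its transpose. Thus the annihilator of $w$ is $w^{m-1}H^*(K/z)$. By the Gysin sequence this annihilator is the image of $p_!$, and $\ker p_!=\operatorname{im}p^*$. The claim follows from the formula $p_!(x\cdot p^*y)=w^{m-1}y$.

$(iii)$ The first statement is dual to the surjectivity of $p^*$ below degree $m-1$. The class $\tau(\sigma)$ lies in $\ker p_*$, and $\langle x,\tau(\sigma)\rangle=1$. Its reduced coproduct is killed by $p_*\ox p_*$, which is injective in the degrees concerned. So $\tau(\sigma)$ is primitive. By $(ii)$, a primitive element of $\ker p_*$ is determined by its value on $x$.
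\end{proof}

\begin{lemma}\label{lem:prod}
Let $z_i\in K_i$ be involutions of the same height $m$, for $1\leq i\leq s$. Put $K=\prod K_i$ and $z=(z_1,\dots,z_s)$. Then $\hgt(K,z)=m$ and $b(K,z)=\sum_i b(K_i,z_i)$.
\end{lemma}

\begin{proof}
The double cover $K\to K/z$ is the pull-back of each of the covers $K_i\to K_i/z_i$. Hence $\hgt(K,z)\leq m$. By the K\"unneth formula and Lemma~\ref{lem:height}$(ii)$ for the factors, $p^*$ is surjective below degree $m-1$. The same lemma for $K$ gives $\hgt(K,z)\geq m$. Being primitive, $b(K,z)$ is the sum of its projections to the factors. These are the classes $b(K_i,z_i)$, by naturality of $\tau$.
\end{proof}

\begin{example}\label{ex:height}\mbox{}
\begin{enumerate}[$(i)$]
\item Suppose that $z$ has a $(-1)$-eigenspace of dimension $d>0$ in a real representation of $K$. The associated vector bundle on $K/z$ is trivial, so $(1+w)^d=1$. Thus $\hgt(K,z)$ is at most the largest power of $2$ dividing $d$.

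\item Let $K$ be simple and simply connected, and let $z$ be the image of $-1$ under a homomorphism $\SU(2)\to K$ of odd Dynkin index. The image of $[\SU(2)]$ generates $H_3(K)=\F_2$ and is killed by $p_*$. Hence $\hgt(K,z)=4$ by Lemma~\ref{lem:height}$(iii)$. This applies to the central involution $z_1$ of a long root subgroup, and to the central involution of $E_7$.

\item Let $z_2$ be the central involution of $\Spin(9)$ in the chain of simply connected groups $\Spin(9)\subset F_4\subset E_6\subset E_7\subset E_8$. By Section~\ref{sec:groups}(b), its height in each of these groups is at least $16$. In particular $z_2$ is not conjugate to $z_1$, so its centralizer in $E_8$ has type $D_8$.
\end{enumerate}
\end{example}

\section{Sums of Squares and Algebraic Cycles on Groups}\label{sec:cycles}

\subsection{From Sums of Squares to Cycles}
We keep the notation of Section~\ref{sec:height} and give conditions under which the classes $\sigma$ and $x$ can be chosen algebraic.

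\begin{lemma}\label{lem:cycles}
Let $m\geq2$.
\begin{enumerate}[$(i)$]
\item Suppose that $[1+t_1^2+\dots+t_{m-1}^2,z]$ is trivial over $\R(t_1,\dots,t_{m-1})$. Then there is an algebraic class $\sigma\in H_{m-1}(K/z)$ with $\langle w^{m-1},\sigma\rangle=1$.
\item Suppose that $\lambda_z$ is a sum of $m$ squares in $\R(K/z)$. Then $w^m=0$, and there is an algebraic class $x\in H^{m-1}(K)$ with $p_!x=w^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\PP=\PP^{m-1}(\R)$ and let $v$ be the class of the double cover $S^{m-1}\to\PP$. Note that two algebraic unramified double covers of a nonsingular variety are isomorphic if they are so at the generic point.

$(i)$ An element $g$ as in \eqref{eq:triv} is a rational map from $S^{m-1}$ to $K$ with $g(-y)=g(y)z$. It induces a rational map from $\PP$ to $K/z$. Resolving this map, we get a birational regular map $\beta:X\to\PP$ and a regular map $h:X\to K/z$. The two induced double covers of $X$ agree generically, so $h^*w=\beta^*v$. Take $\sigma=h_*[X]$.

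$(ii)$ Write $\lambda_z=f_1^2+\dots+f_m^2$. The rational map $(f_1:\dots:f_m)$ from $K/z$ to $\PP$ generically pulls the cover $S^{m-1}$ back to the cover $K$. Resolve it to obtain a birational regular map $\beta:X\to K/z$ and a regular map $h:X\to\PP$. They induce the same double cover $\tilde X$ of $X$, and lift to regular maps $\tilde\beta:\tilde X\to K$ and $\tilde h:\tilde X\to S^{m-1}$. From $\beta^*w=h^*v$ we get $w^m=\beta_!h^*v^m=0$.

Let $s\in H^{m-1}(S^{m-1})$ be the class of a point. Its transfer is $v^{m-1}$. The class $x=\tilde\beta_!\tilde h^*s$ is algebraic, and
\[
p_!x=\beta_!h^*v^{m-1}=\beta_!\beta^*w^{m-1}=w^{m-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inv}
Let $z_1$ and $z_2$ be as in Example~\ref{ex:height}.
\begin{enumerate}[$(i)$]
\item For every simple simply connected $K$, the element $\lambda_{z_1}$ is a sum of $4$ squares.
\item For $K=E_8$, the element $\lambda_{z_2}$ is a sum of $16$ squares.
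\item The involution $z_2$ has height $16$ in $F_4$, $E_6$, $E_7$ and $E_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ A long root subgroup $\SU(2)$ has Dynkin index $1$. The Rost invariant of $[\lambda,z_1]$ can therefore be computed in $\SU(2)$, where it is the symbol $(-1,-1,\lambda)$. This symbol vanishes for $\lambda=\lambda_{z_1}$, because the torsor is trivial. By the theorem of Merkurjev and Suslin \cite{MS}, $\lambda_{z_1}$ is a reduced norm of the quaternion algebra $(-1,-1)$.

$(ii)$ Let $G$ be the twist of $K$ by $[t,z_2]$ over $\R(t)$. Over a real closure of $\R(t)$, the group $G$ is the compact form if $t>0$ and the split form if $t<0$. In degrees at least $2$, Galois cohomology of $\R(t)$ is detected by the real closures. Consequently $G$ has trivial Rost invariant, and Theorem~\ref{thm:Sem} gives
\[
u(G)=(-1,-1,-1,-1,-t),\qquad u(K)=(-1,-1,-1,-1,-1).
\]
These are the symbols of the Pfister forms $16\x\qf{1,t}$ and $32\x\qf{1}$.

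Let $F=\R(K/z_2)$ and $\lambda=\lambda_{z_2}$. Since $\lambda$ is not constant, $t\mapsto\lambda$ embeds $\R(t)$ in $F$. We have $G_F\simeq K_F$, as $[\lambda,z_2]$ is trivial. The two symbols thus vanish over the same extensions of $F$. A Pfister form is hyperbolic exactly when its symbol vanishes \cite{OVV}. Hence $32\x\qf{1}$, which is anisotropic over the formally real field $F$, is hyperbolic over the function field of $16\x\qf{1,\lambda}$. The subform theorem shows that the two forms are isometric. By Witt cancellation $16\x\qf{\lambda}\simeq16\x\qf{1}$.

$(iii)$ By $(ii)$ and Lemma~\ref{lem:cycles}$(ii)$ we have $w^{16}=0$ on $E_8/z_2$, hence also for the subgroups. The opposite inequality is Example~\ref{ex:height}$(iii)$.
\end{proof}

\subsection{Trivializing the Torsors}

\begin{proposition}\label{prop:triv}
Let $z$ be an involution of a simple simply connected compact group $K$, and let $F\supseteq\R$ be formally real. If $\lambda\in F^\x$ is a sum of $\hgt(K,z)$ squares, then $[\lambda,z]$ is trivial.
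\end{proposition}

\begin{proof}
It suffices to find an integer $m\geq\hgt(K,z)$ such that $[\lambda,z]$ is trivial for all nonzero sums $\lambda$ of $m$ squares.

Case 1: $K=\SU(r)$ or $\Sp(r)$. Let $d$ be the real dimension of the $(-1)$-eigenspace of $z$ in the standard representation, and let $m$ be the largest power of $2$ dividing $d$. Then $m\geq\hgt(K,z)$ by Example~\ref{ex:height}$(i)$. The standard hermitian form on the eigenspace and its multiple by $\lambda$ have the isometric trace forms $d\x\qf{1}$ and $d\x\qf{\lambda}$. By Jacobson's theorem \cite[Chapter~10, \S1]{Sch} they are isometric. So there is a similitude $T$ of the eigenspace, defined over $F$, with multiplier $\lambda$. The isometry $g=\operatorname{diag}(T/\sqrt\lambda,1)$ satisfies $\bar g=gz$. In the unitary case $\det g$ is fixed by the bar, since $\det z=1$. We multiply $g$ on the left by $\operatorname{diag}((\det g)^{-1},1,\dots,1)$ to make its determinant $1$.

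Case 2: $K=\Spin(r)$ and $z=-1$. By Section~\ref{sec:groups}(b), the height $m$ is the least power of $2$ with $m\geq r$. Let $q=r\x\qf{1}$. By Lemma~\ref{lem:two} there are vectors $u,v\in F^r$ with $q(u)q(v)=\lambda$. The element $g=uv/\sqrt\lambda$ of the Clifford algebra lies in the spin group and satisfies $\bar g=-g$.

Case 3: $K=\Spin(r)$ and the image of $z$ in $\SO(r)$ has a $(-1)$-eigenspace of dimension $d>0$. Then $z=\pm e_1\cdots e_d$ for an orthonormal basis of this eigenspace, and $4$ divides $d$ because $z^2=1$. Let $m$ be the largest power of $2$ dividing $d$. Again $m\geq\hgt(K,z)$. Cut the eigenspace into suitably oriented blocks of dimension $m$. This exhibits $z$ as the image of $\omega=e_1\cdots e_m$ under a diagonal homomorphism $\Spin(m)\to K$.

It is therefore enough to trivialize $[\lambda,\omega]$ in $\Spin(m)$. As $\omega$ is central, Lemma~\ref{lem:two} allows us to assume that $\lambda$ is a sum of $m-1$ squares. The Pfister form $q=m\x\qf{1}$ is then divisible by $\qf{1,\lambda}$. So it has an orthogonal basis $u_1,v_1,\dots,u_{m/2},v_{m/2}$ with $q(v_i)=\lambda q(u_i)$. The elements
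\[
J_i=\frac{u_iv_i}{q(u_i)\sqrt\lambda}
\]
commute with each other and satisfy $J_i^2=-1$ and $\bar J_i=-J_i$. Their product is $\pm\omega$. Replacing $v_1$ by $-v_1$ if necessary, we may assume that it is $\omega$. Now $g=\prod_i(1+J_i)/\sqrt2$ lies in the spin group. Since $1-J_i=-(1+J_i)J_i$ and $m/2$ is even, we have $\bar g=g\omega$.

Case 4: $K$ is exceptional. By Section~\ref{sec:groups}(d), $z$ is conjugate to one of the involutions in Example~\ref{ex:height}$(ii)$ and $(iii)$. Those in $(ii)$ have height $4$ and come from $\SU(2)$, so Case 1 applies. The involution $z_2$ has height $16$ by Lemma~\ref{lem:inv}$(iii)$ and comes from $\Spin(9)$, so Case 2 applies.
\end{proof}

\subsection{The Homology of $K/z$}

\begin{theorem}\label{thm:Kz}
Let $K$ be a simply connected compact group and let $z\in K$ satisfy $z^2=1$. Then every homology class of $K/z$ is algebraic.
\end{theorem}

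\begin{proof}
Assume first that $z=1$. By the K\"unneth formula we may take $K$ simple.

The groups $\SU(r)$, $\Sp(r)$ and $\SO(r)$ are principal bundles over spheres, whose structure group $K'$ is the preceding group of the series. By Witt's theorem these bundles have rational sections. Resolving such a section gives an algebraic class $s$ that maps to the fundamental class of the sphere. By the Wang sequence the homology of the group is $H_*(K')+s\cdot H_*(K')$. By induction it is algebraic.

Let $K=\Spin(r)$ and $m=\hgt(K,-1)$. The element $\lambda_{-1}$ is the spinor norm of the generic point of $\SO(r)$. It is a product of sums of $r$ squares, hence a sum of $m$ squares. Lemma~\ref{lem:cycles}$(ii)$ and Lemma~\ref{lem:height}$(ii)$ show that $H^*(K)$ is generated by algebraic classes.

Let $K$ be exceptional. Lemma~\ref{lem:inv}$(i)$ and Lemma~\ref{lem:cycles}$(ii)$ give an algebraic class of degree $3$ with nonzero transfer. So $x_3$ is algebraic, and so is the algebra $B$ that it generates over the Steenrod algebra. This settles the case of $G_2$.

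In the remaining cases consider $p:K\to K/z_2$. As the height is $16$, we have $x_3\in\operatorname{im}p^*$, and thus $B\subseteq\operatorname{im}p^*$. In degree $15$ the subspace $B$ has codimension at most $1$ by Section~\ref{sec:groups}(c), whereas $\operatorname{im}p^*$ has codimension exactly $1$. Therefore
\begin{equation}\label{eq:B}
B\cap H^{15}(K)=p^*H^{15}(K/z_2).
\end{equation}
Lemma~\ref{lem:inv}$(ii)$ and Lemma~\ref{lem:cycles}$(ii)$ give an algebraic class on $E_8$ with transfer $w^{15}$. Its restriction $x$ to $K$ is algebraic and satisfies $p_!x=w^{15}$. Hence $x\notin B$, and $x_3$ and $x$ generate $H^*(K)$ over the Steenrod algebra. This completes the case $z=1$.

Now let $z\neq1$. Write $K=\prod K_i$ with $K_i$ simple, and let $m$ be the least height of a nontrivial component of $z$. Then $w^m=0$ on $K/z$. By Proposition~\ref{prop:triv}, applied to each factor, the hypothesis of Lemma~\ref{lem:cycles}$(i)$ holds. Thus $\hgt(K,z)=m$, and the class $\sigma$ in Lemma~\ref{lem:height} can be chosen algebraic. The class $w$ is algebraic, being the first Stiefel--Whitney class of an algebraic line bundle. The action of $K$ on $K/z$ is regular, so the result follows from Lemma~\ref{lem:height}$(i)$.
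\end{proof}

\section{Approximation of Maps from Spheres}\label{sec:main}

We first show that a spherical class of a group can always be killed by dividing by a single involution.

\begin{proposition}\label{prop:kill}
Let $H$ be a simply connected compact group and let $a\in H_{n-1}(H)$ be spherical. There exists $z\in H$ with $z^2=1$ such that $a$ maps to zero in $H_{n-1}(H/z)$.
\end{proposition}

\begin{proof}
If $a=0$ we take $z=1$. Assume that $a\neq0$ and, to begin with, that $H$ is simple. For $n=4$ we take $z=z_1$, cf.\ Example~\ref{ex:height}$(ii)$. Let $n\neq4$. By Section~\ref{sec:groups}(a), $H$ is exceptional or equal to $\Spin(r)$ with $r\geq7$.

If $H$ is exceptional, Section~\ref{sec:groups}(c) shows that $n=16$ and $H\neq G_2$. A spherical class of degree $15$ annihilates $B$. By \eqref{eq:B} we can take $z=z_2$.

Let $H=\Spin(r)$. If $a$ maps to zero in $\SO(r)$, take $z=-1$. Otherwise Section~\ref{sec:groups}(b) shows that $n=8$, that $r\geq8$, and that $a$ is detected by the suspension of $w_8$. Let $s:S^7\to\Spin(8)\subseteq H$ be a lift of the map that sends a unit octonion to its left multiplication. Then $s(-y)=s(y)\omega$, where $\omega$ is a central involution of $\Spin(8)$ above $-I_8$. So $[s]:=s_*[S^7]$ maps to zero in $H/\omega$. Moreover $[s]$ is detected by the suspension of $w_8$, since $s$ defines the octonionic Hopf bundle.

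If $a=[s]$ we are done. If not, $a-[s]$ is a nonzero spherical class that maps to zero in $\SO(r)$. By Lemma~\ref{lem:height}$(iii)$ it equals $b(H,-1)$. This forces $\hgt(H,-1)=8$, that is, $r=8$. The same argument shows that all spherical classes in $H_7(\Spin(8))$ lie in the span of $[s]=b(H,\omega)$ and $b(H,-1)$, and that these two classes differ. A triality automorphism permutes the three central involutions $z$ cyclically, and with them the classes $b(H,z)$. These three classes are therefore spherical and distinct, so $a$ is one of them.

Finally let $H=\prod H_i$ with $H_i$ simple. Then $a=\sum a_i$ with $a_i\in H_{n-1}(H_i)$ spherical. Put $y_i=1$ if $a_i=0$, and otherwise choose an involution $y_i\in H_i$ that kills $a_i$. In the second case Lemma~\ref{lem:height}$(iii)$ gives $\hgt(H_i,y_i)=n$ and $a_i=b(H_i,y_i)$. By Lemma~\ref{lem:prod}, applied to these factors, $z=(y_i)_i$ kills $a$.
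\end{proof}

\begin{proposition}\label{prop:sph}
Let $K$ be a simply connected compact group and let $H$ be a closed connected subgroup. Assume either that $n\geq3$ and $H$ is semisimple, or that $n=2$ and $H$ is a circle. Then $f_*[S^n]$ is algebraic for every continuous map $f:S^n\to K/H$.
\end{proposition}

\begin{proof}
We may assume that $f$ preserves base points. Regard it as a map on the disc $D^n$ that is constant on the boundary, and lift it to $\tilde f:(D^n,S^{n-1})\to(K,H)$. Let $a\in H_{n-1}(H)$ be the class of $\tilde f|_{S^{n-1}}$.

There is $z\in H$ with $z^2=1$ such that $a$ maps to zero in $H/z$. For a circle, take $z=-1$. In the other case, lift $\tilde f|_{S^{n-1}}$ to the universal cover of $H$, apply Proposition~\ref{prop:kill} there, and take the image in $H$ of the resulting element.

Project $\tilde f$ to a chain in $K/z$. Its boundary bounds a chain in $H/z$, which is the fibre of the regular map $K/z\to K/H$ over the base point. The sum of the two chains is a cycle of $K/z$ whose class maps to $f_*[S^n]$. This class is algebraic by Theorem~\ref{thm:Kz}.
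\end{proof}

\begin{theorem}\label{thm:main}
Let $Y$ be a homogeneous space of a linear real algebraic group, let $n\geq1$, and let $f:S^n\to Y$ be a smooth map. There exist a nonsingular real algebraic variety $V$ and a regular map $\pi:V\to S^n$ such that
\begin{enumerate}[$(i)$]
\item $\pi$ is a diffeomorphism, and $[\R(V):\R(S^n)]$ is odd;
\item $f\circ\pi$ can be approximated by regular maps $V\to Y$.
\end{enumerate}
The pair $(V,\pi)$ can be chosen to depend only on the homotopy class of $f$.
\end{theorem}

\begin{proof}
We can take $V=S^n$ if $f$ is null-homotopic, by Theorem~\ref{thm:BK}. We can also do so if $n=1$, since smooth maps from a compact nonsingular real curve to $Y$ are limits of regular maps \cite[Theorem~A]{BW}, cf.\ \cite[Section~1]{BK}. We exclude these cases.

Let $G$ be the group acting on $Y$, and let $L$ be the stabilizer of the image of the base point. Choose maximal compact subgroups $H_1\subseteq K_1$ of the identity components of the Lie groups $L\subseteq G$. The map $K_1/H_1\to Y$ is a homotopy equivalence followed by a covering of a component of $Y$. It is thus bijective on $\pi_n$. Let $K$ be the universal cover of the commutator subgroup of $K_1$.

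If $n\geq3$, let $H$ be the identity component of the preimage in $K$ of the commutator subgroup of $H_1$. The maps $H\to H_1$ and $K\to K_1$ are bijective on $\pi_j$ for $j\geq2$. Hence $K/H\to K_1/H_1$ is bijective on $\pi_n$.

If $n=2$, the class of $f$ lies in $\pi_2(K_1/H_1)=\ker(\pi_1(H_1)\to\pi_1(K_1))$. Represent it by a homomorphism $S^1\to H_1$. Being null-homotopic in $K_1$, this homomorphism has trivial image in the torus $K_1/[K_1,K_1]$ and lifts to $K$. Let $H$ be the image of the lift.

In both cases $f$ is homotopic to $\iota\circ f_0$, where $f_0:S^n\to K/H$ is smooth and $\iota:K/H\to Y$ is the regular map induced by the action. The map $(\mathrm{id},f_0):S^n\to S^n\x K/H$ has homology class
\[
[S^n]\x[\mathrm{pt}]+[\mathrm{pt}]\x f_{0*}[S^n],
\]
which is algebraic by Proposition~\ref{prop:sph}. Theorem~\ref{thm:NT} gives a diffeomorphism $e:S^n\to V$ and a regular map $(\pi,g):V\to S^n\x K/H$ such that $(\pi\circ e,g\circ e)$ is close to $(\mathrm{id},f_0)$. If it is close enough, then $\pi$ is a diffeomorphism and $g$ is homotopic to $f_0\circ\pi$.

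The variety $V$ is nonsingular and connected, hence irreducible, and \eqref{eq:deg} shows that the degree is odd. Finally $f\circ\pi$ is homotopic to the regular map $\iota\circ g$, so that $(ii)$ follows from Theorem~\ref{thm:BK}. This last step applies to every smooth map homotopic to $f$.
\end{proof}

\begin{corollary}\label{cor:dense}
With $Y$ as above, assume that $n$ is odd or that $\pi_n(Y)$ is finite. There is a pair $(V,\pi)$ as in Theorem~\ref{thm:main}$(i)$ such that the regular maps are dense in $\mathcal{C}^\infty(V,Y)$.
\end{corollary}

\begin{proof}
We may assume that $n\geq2$. The cokernel of $\pi_n(G)\to\pi_n(Y)$ embeds in $\pi_{n-1}(L)$, which is finite when $n$ is odd. So this cokernel is finite under either hypothesis. Choose smooth maps $k_1,\dots,k_r$ that generate $\pi_n(G)$ and smooth maps $f_1,\dots,f_s$ that represent the cokernel. Apply Theorem~\ref{thm:main} to the resulting map from $S^n$ to the homogeneous space $G^r\x Y^s$. Then all $k_i\circ\pi$ and $f_j\circ\pi$ are homotopic to regular maps.

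Every map $S^n\to Y$ is homotopic to a pointwise product $\gamma k_1^{e_1}\cdots k_r^{e_r}f_j$ with $\gamma\in G$ and $e_i\in\Z$. Hence every map $V\to Y$ is homotopic to a regular one, and Theorem~\ref{thm:BK} applies.
\end{proof}

\begin{remark}
For a given $Y$, the hypothesis of Corollary~\ref{cor:dense} fails for only finitely many $n$. The inverse of $\pi$ is a Nash map, but our proof gives no reason for it to be regular. This is what separates Theorem~\ref{thm:main} from the conjecture of Bochnak and Kucharz.
\end{remark}

\section{Homogeneous Spaces with Nonalgebraic Homology}\label{sec:non}

We now show that the sphere in Theorem~\ref{thm:main} cannot be replaced by an arbitrary closed manifold.

Let $D$ be $\R$ or $\C$ and put $d=\dim_\R D$. Let $U$ be the group of elements of norm $1$ in $D$, and let $S$ be the unit sphere of $D^3$. Put
\[
I=\{0,1\}^3\setminus\{0\},\qquad \ell_0=(1,1,1),\qquad I'=I\setminus\{\ell_0\}.
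\]
For a triple $t$ and $\ell\in I$ we write $t^\ell=t_1^{\ell_1}t_2^{\ell_2}t_3^{\ell_3}$. Let $t\in U^3$ act on the factor of $S^I$ with index $\ell$ as multiplication by $t^\ell$. This action is free, already on $S^{I'}$. The quotients
\[
X=S^I/U^3\quad\text{and}\quad X'=S^{I'}/U^3
\]
are connected homogeneous spaces of $\mathrm{O}(3)^7$ or $\mathrm{U}(3)^7$, respectively. For $D=\R$ their dimensions are $14$ and $12$. For $D=\C$ they are simply connected, of dimensions $32$ and $27$. The projection $q:X\to X'$ is a bundle with fibre $S$.

\begin{lemma}\label{lem:aniso}
Let $\lambda_1,\lambda_2,\lambda_3$ be indeterminates, and put $\varphi_\ell=3d\x\qf{1}\perp\qf{-\lambda^\ell}$. Let $E$ be the function field over $\R(\lambda_1,\lambda_2,\lambda_3)$ of the product of the quadrics $\varphi_\ell=0$ with $\ell\in I'$. Then $\varphi_{\ell_0}$ is anisotropic over $E$.
\end{lemma}

\begin{proof}
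Consider the Pfister forms $\rho=4d\x\qf{1}$ and $\psi_\ell=d\x\qf{1,\lambda^\ell}$. Over a field where $\rho$ is anisotropic, Witt cancellation shows that $\varphi_\ell$ is a subform of $\rho$ exactly when $-\lambda^\ell$ is a sum of $d$ squares. In other words,
\begin{equation}\label{eq:sub}
\varphi_\ell\text{ is a subform of }\rho\iff\psi_\ell\text{ is isotropic}.
\end{equation}

Let $E_0$ be the function field of $\psi_{\ell_0}$ over $\R(\lambda_1,\lambda_2,\lambda_3)$. Every ordering with $\lambda^{\ell_0}<0$ extends to $E_0$. For each $\ell\in I'$ there is such an ordering with $\lambda^\ell>0$. Hence $\rho$ and all $\psi_\ell$ with $\ell\in I'$ are anisotropic over $E_0$.

Starting from $E_0$, pass successively to the function fields of the forms $\varphi_\ell$, $\ell\in I'$. By the subform theorem the forms $\psi_\ell$, $\ell\in I'$, stay anisotropic at each step, because $2d<3d+1$. By the subform theorem and \eqref{eq:sub}, so does $\rho$. The final field contains $E$. Over it $\rho$ is anisotropic and $\psi_{\ell_0}$ is isotropic. By \eqref{eq:sub}, the form $\varphi_{\ell_0}$ is a subform of $\rho$ there, and is thus anisotropic.
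\end{proof}

\begin{theorem}\label{thm:non}
There is a class $c\in H_*(X)$ with $q_*c=[X']$, and no such class is algebraic.
\end{theorem}

\begin{proof}
Let $L_\ell$ be the $D$-line bundle on $X'$ associated with the character $t\mapsto t^\ell$, and let $a_\ell=w_d(L_\ell)$. The class $a_\ell$ depends linearly on $\ell\in\F_2^3$, and so does $a_\ell^2$. Hence $a_\ell^3$ is a polynomial function of $\ell$ of degree at most $2$. The sum of such a function over $\F_2^3$ vanishes, so
\[
\sum_{\ell\in I}a_\ell^3=0.
\]
For $\ell\in I'$ the bundle $L_\ell^{\oplus3}$ has a tautological section without zeros, and so $a_\ell^3=0$. It follows that $a_{\ell_0}^3=0$. This is the Euler class of $L_{\ell_0}^{\oplus3}$, whose sphere bundle is $q$. By the Gysin sequence $q_*$ is surjective.

Suppose that $c$ is algebraic and that $q_*c=[X']$. Then some irreducible algebraic subset of $X$, of the same dimension as $X'$, has a fundamental class that maps to $[X']$. By \eqref{eq:deg}, applied to a resolution of this subset, the generic fibre of $q$ has a point over an extension of $\R(X')$ of odd degree.

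The field $E$ of Lemma~\ref{lem:aniso} is the function field of the variety of all $(\lambda,(y_\ell)_{\ell\in I'})$ with $\lambda_1\lambda_2\lambda_3\neq0$, $y_\ell\in D^3$ and $|y_\ell|^2=\lambda^\ell$. Send such a point to the class of $(y_\ell/\mu^\ell)_{\ell\in I'}$, where $\mu_i^2=\lambda_i$. This does not depend on the choice of the square roots, since $\{\pm1\}^3\subseteq U^3$. It defines a dominant morphism to $X'$, and so an embedding of $\R(X')$ in $E$.

Over $E$ the generic fibre of $q$ is the quadric $|y|^2=\lambda^{\ell_0}$. Therefore $\varphi_{\ell_0}$ is isotropic over an extension of $E$ of odd degree. By Springer's theorem it is isotropic over $E$, contrary to Lemma~\ref{lem:aniso}.
\end{proof}

\begin{corollary}
There are a closed smooth manifold $M$ and a smooth map $f:M\to X$ with the following property. For every nonsingular real algebraic variety $V$ and every diffeomorphism $e:V\to M$, the map $f\circ e$ is not homotopic to a regular map.
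\end{corollary}

\begin{proof}
By Thom's theorem we can write $c=f_*[M]$, with $c$ as in Theorem~\ref{thm:non}. If $f\circ e$ were homotopic to a regular map $g$, then $c=g_*[V]$ would be algebraic.
\end{proof}

\end{document}
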